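# Quotients of algebras of operators: rigidity of the classical spaces and a universal separable space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Banach space $X$ has the SHAI property if every surjective algebra homomorphism $\mathcal B(X)\to\mathcal B(Y)$, $Y\ne0$, is injective. We prove that $L_1[0,1]$, all separable $C(K)$-spaces, $\mathcal K(\ell_2)$ and all spaces $\ell_\infty(\Gamma)$ have this property, as does $\ell_\infty/c_0$ under the Continuum Hypothesis. In the opposite direction, we construct one separable space $X$ such that every unital Banach algebra of density at most the continuum is a quotient of $\mathcal B(X)$. In particular, $\mathcal B(X)$ maps onto $\mathcal B(Y)$ for a non-separable $Y$. These results answer questions of Horváth and Kania and of Johnson, Phillips and Schechtman.

## 1. Introduction

Scalars are real or complex, and $\mathfrak c=2^{\aleph_0}$. By Eidelheit's theorem, the algebra $\mathcal B(X)$ determines $X$ up to isomorphism. Horváth [H] asked when a surjective homomorphism $\mathcal B(X)\to\mathcal B(Y)$ must already be an isomorphism, and introduced the SHAI property.

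**Previous results.** Horváth proved SHAI for $c_0$, $\ell_p$ ($1\le p\le\infty$), Hilbert spaces and several other spaces. Horváth and Kania [HK] added $c_0(\Gamma)$, $\ell_p(\Gamma)$ for $p<\infty$, and the space $\ell_\infty^c(\Gamma)$ of countably supported bounded functions. Johnson, Phillips and Schechtman [JPS] gave a criterion requiring an unconditional finite-dimensional decomposition with a lower $p$-estimate. It covers $L_p$ and the Schatten classes for $1<p<\infty$. Konstantos [Ko] recently extended it to the Bourgain–Rosenthal–Schechtman spaces.

The endpoint spaces remained open. The paper [JPS] asks about $L_1$ and $\mathcal K(\ell_2)$, and [HK] asks about $C[0,1]$, $C[0,\omega^\omega]$, $\ell_\infty(\Gamma)$ and $\ell_\infty/c_0$.

**Theorem A.** *The following spaces have the SHAI property:*

*(a) $L_1[0,1]$;*

*(b) every separable $X$ with the bounded approximation property and $X\cong c_0(X)$; consequently $C(K)$ for every compact metric space $K$, and $\mathcal K(\ell_2)$;*

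*(c) $\ell_\infty(\Gamma)$, for every set $\Gamma$;*

*(d) $\ell_\infty/c_0$, assuming the Continuum Hypothesis (CH).*

Only (d) uses an axiom beyond ZFC. I do not know whether CH can be removed there.

On the negative side, Horváth [H] showed that for each separable reflexive $Y$ there is a non-separable $X$ with $\mathcal B(Y)$ a quotient of $\mathcal B(X)$. The last question of [HK], which W. B. Johnson reported had been considered before, is whether $X$ can be separable and $Y$ non-separable. The most relevant realisation theorem I know is due to Liu and Shen [LS]: bounded inverse limits of sequences of finite-dimensional unital Banach algebras are Calkin algebras of separable spaces. However, not every unital Banach algebra of density at most $\mathfrak c$ is such a Calkin algebra [HK2]. We show that for general quotients the only obstruction is the trivial bound $|\mathcal B(X)|\le\mathfrak c$.

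**Theorem B.** *There is a Banach space $X$, with $X^{**}$ separable, such that every unital Banach algebra $A$ of density at most $\mathfrak c$ is isomorphic to a quotient of $\mathcal B(X)$ by a closed ideal. The isomorphism can be taken isometric if $\|1_A\|=1$.*

**Corollary C.** *$\mathcal B(Y)$ is a quotient of $\mathcal B(X)$ for some separable $X$ if and only if $|\mathcal B(Y)|\le\mathfrak c$. This holds for every separable $Y$ and for some $Y$ of density $\mathfrak c$.*

Sections 2–5 prove Theorem A. Section 6, which is independent of them, proves Theorem B and Corollary C.

## 2. Conventions and the proof of Theorem A(b)

In Sections 2–5 we suppose that $Y\neq0$ and that $\psi:\mathcal B(X)\to\mathcal B(Y)$ is a surjective, non-injective homomorphism, and we seek a contradiction.

The map $\psi$ is unital, and it is continuous by B. E. Johnson's theorem [D, Theorem 5.1.5]. Its kernel is a non-zero ideal, so it contains all finite-rank operators. By the open mapping theorem there is $M$ such that every $B\in\mathcal B(Y)$ has a *lift*, that is, a preimage, of norm at most $M\|B\|$.

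We write $y\otimes y^*$ for $z\mapsto y^*(z)y$, and $P_A$ for multiplication by $1_A$ on a function space. As in [JPS], we shall use
$$|Y^*|\le|\mathcal B(Y)|\le|\mathcal B(X)|,$$
where the right-hand side is at most $\mathfrak c$ if $X$ is separable.

**Lemma 2.1.** *Let $(Q_i)_{i\in J}$ be a bounded family in $\mathcal B(X)$, with $J$ infinite. Suppose that for each $a\in\ell_\infty(J)$ there is $S_a\in\mathcal B(X)$ with $\psi(Q_iS_a)=a_iI_Y$ for all $i$. Then $|\mathcal B(X)|\ge2^{2^{|J|}}$.*

*Proof.* Choose $y,y^*$ with $y^*(y)=1$. The operator $z\mapsto(y^*\psi(Q_i)z)_i$ sends $\psi(S_a)y$ to $a$, so it maps $Y$ onto $\ell_\infty(J)$. Hence $\ell_\infty(J)^*$ injects into $Y^*$. Finally, there are $2^{2^{|J|}}$ ultrafilters on $J$. ∎

*Proof of Theorem A(b).* Take finite-rank operators $E_n\to I_X$ strongly. Identify $X$ with $c_0(X)$, and let $Q_n$ be the coordinate maps. For $a\in\ell_\infty$ put
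$$S_ax=\big(a_n(x-E_nx)\big)_n\in c_0(X).$$
Then $Q_nS_a=a_n(I_X-E_n)$. Lemma 2.1 gives $|\mathcal B(X)|\ge2^{\mathfrak c}$, which is false.

For infinite compact metric $K$, the space $C(K)$ has the bounded approximation property, and $C(K)\cong c_0(C(K))$ by the classification of Miljutin and Bessaga–Pełczyński (see [R2]). For finite $K$, the algebra $\mathcal B(C(K))$ is simple. The space $\mathcal K(\ell_2)$ has a basis, and its block-diagonal operators, for infinitely many infinite blocks, form a complemented copy of $c_0(\mathcal K(\ell_2))$. So $\mathcal K(\ell_2)\cong c_0(\mathcal K(\ell_2))$ by Pełczyński's decomposition method. ∎

## 3. The space $L_1$

Let $X=L_1(\Delta)$, where $\Delta=\{0,1\}^{\mathbb N}$ has its usual product measure. Put $p_A=\psi(P_A)$, and let $M_g$ be multiplication by $g\in L_\infty$.

**Step 1.** *If $A_n\downarrow\varnothing$, then $p_{A_n}y\to0$ for every $y\in Y$.*

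Suppose this fails for $y$. Since $p_{A_n}=p_{A_n}p_{A_k}$ for $n\ge k$, we have $\inf_k\|p_{A_k}y\|>0$.

Identify $X$ isometrically with the $\ell_1$-sum of copies of $X$ indexed by the finite $0$–$1$ sequences $s$. Let $J_s,Q_s\in\mathcal B(X)$ be the inclusions and the coordinate maps. For $\sigma\in\Delta$ define contractions by the strongly convergent sums
$$S_\sigma=\sum_nJ_{\sigma|n}P_{A_n\setminus A_{n+1}},\qquad R_{\sigma,k}=\sum_{n\ge k}Q_{\sigma|n}.$$
Then $R_{\sigma,k}S_\sigma=P_{A_k}$, and $R_{\sigma,k}S_\tau=0$ if $\sigma|k\ne\tau|k$.

Let $\sigma_1,\dots,\sigma_r$ be distinct and $a_1,\dots,a_r$ scalars. Choose $k$ so that the $\sigma_j|k$ are distinct, and unimodular $\varepsilon_j$ with $\varepsilon_ja_j=|a_j|$. Then $R=\sum_j\varepsilon_jR_{\sigma_j,k}$ is a contraction, and
$$\psi(R)\sum_ja_j\psi(S_{\sigma_j})y=\Big(\sum_j|a_j|\Big)p_{A_k}y.$$
So the vectors $\psi(S_\sigma)y$ span a copy of $\ell_1(\mathfrak c)$. This gives $|Y^*|\ge2^{\mathfrak c}$, a contradiction.

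**Step 2.** *If $B\in\mathcal B(Y)$ commutes with every $p_A$, then $B=\psi(M_g)$ for some $g\in L_\infty$.*

This is an analogue of the Johnson–Parrott theorem [JP], and the proof uses Kalton's kernel representation [Ka]. Let $T$ lift $B$. There are only countably many clopen sets $D\subseteq\Delta$. So for almost every $t$, the function $D\mapsto(T^*1_D)(t)$ is additive with variation at most $\|T\|$, and it extends to a Borel measure $\mu_t$.

Let $D_n(t)$ be the cylinder of length $n$ containing $t$, and put
$$g(t)=\mu_t(\{t\})=\lim_n\mu_t(D_n(t)),\qquad r_n(t)=|\mu_t|(D_n(t)\setminus\{t\}).$$
These functions are bounded and measurable, and $r_n\to0$ almost everywhere.

Let $T_n=\sum_DP_DTP_D$, summed over the cylinders of length $n$. Then $\psi(T_n)=B$. For locally constant $f$ we have $T_n^*f(t)=\int_{D_n(t)}f\,d\mu_t$, and hence $|(T_n-M_g)^*f|\le r_n\|f\|_\infty$. Such functions norm $L_1$, so
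$$\|(T_n-M_g)u\|_1\le\int r_n|u|\qquad(u\in L_1).$$
By Egorov's theorem, $r_n\to0$ uniformly on each member of an increasing sequence of sets $E_k$ whose union has full measure. Thus $(B-\psi(M_g))p_{E_k}=0$ for all $k$. By Step 1, $p_{E_k}\to I_Y$ strongly, so $B=\psi(M_g)$.

**Step 3.** *$Y$ is separable.*

Fix $y,y^*$ with $\|y\|=1=y^*(y)$. By Step 1, for each $z\in Y$ the set function $A\mapsto y^*(p_Az)$ is countably additive. It vanishes on null sets, so it has a density $Uz\in L_1$. Since $\int g\,Uz=y^*(\psi(M_g)z)$, the map $U:Y\to L_1$ is bounded and $U\psi(M_g)=M_gU$ for all $g\in L_\infty$. Put $h=Uy$. Then $\int h=1$.

The vector measure $A\mapsto p_Ay$ has finite variation, by an argument from [JPS]. Indeed, let $A_1,\dots,A_n$ be disjoint, let $y_k^*$ be a norm-one functional norming $p_{A_k}y$, and let $T_k$ lift $y\otimes y_k^*$ with $\|T_k\|\le M$. Then $\|\sum_kT_kP_{A_k}\|\le M$. Applying $\psi$ and evaluating at $y$ gives $\sum_k\|p_{A_k}y\|\le M\|\psi\|$.

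The variation is therefore a finite, absolutely continuous measure. So there is $w\in L_1$ with $\|p_Ay\|\le\int_Aw$ for all $A$. Choose a set $E$ of positive measure on which $w$ is bounded and $|h|$ is bounded away from zero. The formula $V1_A=p_{A\cap E}y$ defines a bounded operator $V:L_1\to Y$, with
$$VP_A=p_AV,\qquad UV=M_{h1_E}.$$
By Step 2, $VU=\psi(M_g)$ for some $g$. Computing $UVUy$ in two ways gives $h^21_E=gh$, so $g=h$ on $E$. Therefore
$$p_E=VU\psi(M_{1_E/h})$$
has separable range. Since $I_X$ factors through $P_E$, the identity $I_Y$ factors through $p_E$. So $Y$ is separable.

**Step 4.** *$Y$ is not separable* (compare [HT]).

For $N\subseteq\mathbb N$, let $\mathbb E_N$ be the conditional expectation given the coordinates in $N$. If $N$ is infinite, $I_X$ factors through $\mathbb E_N$, so $\psi(\mathbb E_N)\ne0$. If $N\cap N'$ is finite, then $\mathbb E_N\mathbb E_{N'}=\mathbb E_{N\cap N'}$ has finite rank. An uncountable almost disjoint family therefore gives uncountably many non-zero, pairwise orthogonal projections on $Y$ of norm at most $\|\psi\|$. Unit vectors chosen from their ranges are $\|\psi\|^{-1}$-separated.

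Steps 3 and 4 contradict each other. This proves Theorem A(a). ∎

## 4. The spaces $\ell_\infty(\Gamma)$

The countable case is in [H], so let $X=\ell_\infty(\kappa)$ with $\kappa$ an uncountable cardinal. We will see that a lift of a rank-one projection satisfies a chain condition. We then use the lift of a suitable ultralimit of functionals to violate that condition.

### 4.1. A chain condition for operators

For an operator $T$ between spaces of the form $\ell_\infty(\Omega)$ and an infinite cardinal $\lambda$, put
$$s_\lambda(T)=\sup\Big\{\inf_{j<\lambda}\|Tz_j\|:\ \sum_{j<\lambda}|z_j|\le1\text{ pointwise}\Big\}.$$

**Lemma 4.1.**

1. *Suppose each finite subfamily of $(z_j)$ satisfies $\sum|z_j|\le1$ outside some set $O$ with $TP_O=0$. Then $\sum_j|Tz_j|\le\|T\|$ pointwise.*
2. *$s_\lambda(T)\le\|T\|$ and $s_\lambda(ST)\le s_\lambda(S)s_\lambda(T)$.*
3. *If $T\in\mathcal B(X)$ and $s_\kappa(T)>0$, then $I_X$ factors through $T$.*

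*Proof.* (1) Every finite sum $\sum\varepsilon_jTz_j$ with unimodular coefficients has norm at most $\|T\|$.

(2) The first inequality is clear. For the second, let $\sum_{j<\lambda}|z_j|\le1$ and $t>s_\lambda(T)$. Take a maximal disjoint family of finite sets $F\subseteq\lambda$ with $\|\sum_{j\in F}|Tz_j|\|>t$. Each $F$ gives a vector $\sum_{j\in F}\varepsilon_jz_j$, with $|\varepsilon_j|=1$, whose image has norm greater than $t$. So there are fewer than $\lambda$ sets in the family. The remaining $\lambda$ indices satisfy $\sum|Tz_j|\le t$, whence $\inf_j\|STz_j\|\le t\,s_\lambda(S)$.

(3) We use Rosenthal's theorem [R1, Proposition 1.2 and Remark 1 on p. 30]: an operator $S$ on $\ell_\infty(\kappa)$ with $\inf_j\|Se_j\|>0$ is bounded below on $\ell_\infty(\Gamma')$ for some $\Gamma'\subseteq\kappa$ of size $\kappa$. Apply it to $Sa=T(\sum_ja_jz_j)$, where the sum is pointwise and $(z_j)$ witnesses $s_\kappa(T)>0$. Since $\ell_\infty(\Gamma')$ is injective, the restriction of $S$ to it has a left inverse. ∎

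### 4.2. A functional and a dichotomy

Fix a unit vector $y\in Y$. Given a finite partition $(U_k)$ of $\kappa$, lift rank-one operators to obtain $T_k$ with $\psi(T_k)y=\psi(P_{U_k})y$ and $\|T_k\|\le M\|\psi(P_{U_k})y\|$. Then $y=\psi(\sum_kP_{U_k}T_k)y$, so
$$1\le M\|\psi\|\max_k\|\psi(P_{U_k})y\|.$$
By compactness of $\beta\kappa$, there is an ultrafilter $\mathcal U$ on $\kappa$ with $\inf_{U\in\mathcal U}\|\psi(P_U)y\|>0$. Let $y_U^*$ be a norm-one functional norming $\psi(P_U)y$. Take a weak\* cluster point of the net $(y_U^*\psi(P_U))_{U\in\mathcal U}$ and rescale it. This gives $y^*$ with
$$y^*(y)=1,\qquad y^*\psi(P_U)=y^*\quad(U\in\mathcal U).$$

Put $\Phi(A)=y^*(\psi(A)y)$. Call $T\in\mathcal B(X)$ *neutral* if $y^*\psi(T)=y^*$. Then $\Phi(TA)=\Phi(A)$ for all $A$.

Let $T_0$ lift $y\otimes y^*$, so that $T_0$ is neutral. Since $X\cong X\oplus X$, we have $\dim Y>1$, and so $I_X$ does not factor through $T_0$. Hence $s_\kappa(T_0)=0$. We distinguish two cases.

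**Case I.** *There are a regular uncountable $\lambda\le\kappa$ and a neutral $T$ with $s_\lambda(T)<1$.* Fix such a $\lambda$ and put $\rho=\lambda$. The powers of $T$ are neutral operators with arbitrarily small $s_\lambda$.

**Case II.** *Case I fails.* Then $\kappa$ is singular. Put $\rho=\operatorname{cf}\kappa$, and fix increasing regular cardinals $\lambda_n>\rho$, for $n<\rho$, with supremum $\kappa$. If $\Phi(A)\ne0$, then $T_0AT_0/\Phi(A)$ is neutral. Hence
$$|\Phi(A)|\le\|T_0\|^2s_{\lambda_n}(A)\qquad(A\in\mathcal B(X),\ n<\rho).\tag{4.1}$$

### 4.3. Lifting an ultralimit

Let $\mathcal V$ be an ultrafilter on a set $\Lambda$ with $|\Lambda|\le\kappa$, and let $W=\ell_\infty(\Lambda\times\kappa)$. Define $D:X\to W$ by $(Dz)(i,\gamma)=z(\gamma)$. Call $N\subseteq\Lambda\times\kappa$ *large* if its sections satisfy $\{i:N_i\in\mathcal U\}\in\mathcal V$. For $R:W\to X$ put
$$\delta(R)=\inf\{|\Phi(RP_ND)|:N\text{ large}\}.$$
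For $L\subseteq\Lambda$ we abbreviate $P_{L\times\kappa}$ to $P_L$, and call $L$ *$R$-null* if $RP_L=0$. For $T$ neutral and $L\in\mathcal V$,
$$\delta(TRP_L)\ge\delta(R),\qquad|\delta(R)-\delta(R')|\le\|\Phi\|\,\|R-R'\|.\tag{4.2}$$

*There is $R_0$ with $\delta(R_0)=1$.* Let $J:X\to W$ be a surjective isometry and $Q_i:W\to X$ the restriction to $\{i\}\times\kappa$. Let $z^*$ be the weak\* limit of $y^*\psi(Q_iJ)$ along $\mathcal V$. Choose $R_0$ with $\psi(R_0J)=y\otimes z^*$. For large $N$,
$$\Phi(R_0P_ND)=\lim_{\mathcal V}\Phi(Q_iP_ND)=\lim_{\mathcal V}\Phi(P_{N_i})=1.$$

We also need the following observation.

(∗) *If $\mathcal I$ is an upward directed family of subsets of $\Lambda$ and $\|RP_I\|\le\varepsilon$ for all $I\in\mathcal I$, then there is $R'$ with $\|R-R'\|\le\varepsilon$ such that every $I\in\mathcal I$ is $R'$-null.*

To see this, subtract from $R$ a pointwise weak\* cluster point of the net $(RP_I)_{I\in\mathcal I}$.

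### 4.4. Choosing the ultrafilter

The next lemma uses Todorčević's walks on ordinals [T]; related colourings are studied in [LR]. The use we make of it is inspired by the ultrafilters of Baker and Kunen [BK].

**Lemma 4.2.** *For every infinite regular $\mu$ there is a map $c_\mu$, from unordered pairs in $\mu^+$ to finite subsets of $\mu$, with the following property. If $G\subseteq\mu$ is finite and $A\subseteq\mu^+$ has size $\mu^+$, then some $B\subseteq A$ of size $\mu^+$ satisfies $G\subseteq c_\mu(\alpha,\beta)$ for all distinct $\alpha,\beta\in B$.*

*Proof.* Split $\{\delta<\mu^+:\operatorname{cf}\delta=\mu\}$ into disjoint stationary sets $S_\eta$, $\eta<\mu$. For $0<\beta<\mu^+$ choose a cofinal set $K_\beta\subseteq\beta$ of order type at most $\mu$. The *walk* from $\beta$ to $\alpha<\beta$ is the finite decreasing sequence given by $\beta_0=\beta$ and $\beta_{k+1}=\min(K_{\beta_k}\setminus\alpha)$, ending at $\alpha$. Let $c_\mu(\alpha,\beta)$ be the set of $\eta$ such that this walk meets $S_\eta$.

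By iteration, it suffices to treat $G=\{\eta\}$. For $\delta\in S_\eta$ choose $b_\delta\in A$ above $\delta$. If $\beta>\delta$ lies on the walk from $b_\delta$ to $\delta$, then $K_\beta\cap\delta$ is a proper initial segment of $K_\beta$. It has size less than $\mu$, so it is bounded in $\delta$. Hence there is $\gamma_\delta<\delta$ such that the walk from $b_\delta$ to any $\alpha\in(\gamma_\delta,\delta)$ passes through $\delta$.

By Fodor's lemma, $\gamma_\delta$ is constant on a stationary set. Thin this set to one of size $\mu^+$ in which $\delta<\delta'$ implies $b_\delta<\delta'$. Then the walk from $b_{\delta'}$ to $b_\delta$ passes through $\delta'\in S_\eta$. ∎

A family of subsets of $\Lambda$ is *point-finite* if each point lies in only finitely many of them.

**Proposition 4.3.** *There are $\Lambda$, $\mathcal V$, an operator $R$ with $\delta(R)>0$, and a point-finite family $(C_\eta)_{\eta<\rho}$ of subsets of $\Lambda$, with the following property. For every $\theta<\rho$ there is $L\in\mathcal V$ such that $L\setminus C_\eta$ is $R$-null for all $\eta<\theta$.*

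*Proof in Case I.* Write $c=c_\lambda$. For $\zeta<\lambda^+$ fix a surjection $e_\zeta:\lambda\to\zeta+1$, and put $H_\zeta(\alpha)=e_\zeta[\alpha]\cap\zeta$ for $\alpha<\lambda$. Recursively choose $g_\zeta:\lambda\to\lambda$ with $g_\zeta(\alpha)\ne g_\xi(\alpha)$ for all $\xi\in H_\zeta(\alpha)$. Any two of these functions differ at all sufficiently large $\alpha$.

Let $\Lambda$ be the set of triples $(\alpha,Q,F)$ with $\alpha<\lambda$ and $Q,F$ finite subsets of $\lambda$. Put
$$B_\beta=\{(\alpha,Q,F):\alpha<\beta\},\qquad C_\eta=\{(\alpha,Q,F):\eta\in F\}.$$
Let $L_\zeta$ consist of the triples such that $g_\zeta(\alpha)\in Q$ and
$$c(\xi,\zeta)\subseteq F\quad\text{whenever }\xi\in H_\zeta(\alpha)\text{ and }g_\xi(\alpha)\in Q.$$
If $\xi=e_\zeta(a)<\zeta$, then
$$L_\xi\cap L_\zeta\subseteq B_{a+1}\cup C_\eta\qquad(\eta\in c(\xi,\zeta)).\tag{4.3}$$

Let $P\subseteq\lambda^+$ be finite. For each $a<\lambda$ there is $f(a)<\lambda$ beyond which each $g_{e_\zeta(a)}$, with $\zeta\in P$ and $e_\zeta(a)\notin P$, differs everywhere from each $g_{\zeta'}$ with $\zeta'\in P$. As $\lambda$ is regular and uncountable, arbitrarily large $\alpha<\lambda$ are closed under $f$. For such $\alpha$, take $Q=\{g_\zeta(\alpha):\zeta\in P\}$, and let $F$ be the union of the values of $c$ on pairs from $P$. Then $(\alpha,Q,F)\in\bigcap_{\zeta\in P}L_\zeta$. So there is an ultrafilter $\mathcal V$ containing every $L_\zeta$ and no $B_\beta$, $\beta<\lambda$.

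Take $R_0$ as in §4.3, and put $\varepsilon=1/(3\|\Phi\|)$. Choose a neutral $T$ with $s_\lambda(T)\|R_0\|<\varepsilon$. There is $\beta_0<\lambda$ with
$$\|TR_0P_{B_\beta\setminus B_{\beta_0}}\|\le\varepsilon\qquad(\beta<\lambda).$$
Otherwise regularity would give $\lambda$ disjointly supported unit vectors showing that $s_\lambda(TR_0)\ge\varepsilon$. Apply (∗) to $TR_0P_{\Lambda\setminus B_{\beta_0}}$. By (4.2), we get $R_1$ with $\delta(R_1)\ge2/3$ such that every $B_\beta$ is $R_1$-null.

Now choose a neutral $T'$ with $s_\lambda(T')\|R_1\|<\varepsilon$. For finite $G\subseteq\lambda$ put $I_G=\bigcup_{\eta\in G}(\Lambda\setminus C_\eta)$. We claim that some $\zeta$ satisfies
$$\|T'R_1P_{L_\zeta\cap I_G}\|\le\varepsilon\quad\text{for all }G.$$
If not, a single $G$ violates this for $\lambda^+$ many $\zeta$. By Lemma 4.2, we may assume that $G\subseteq c(\xi,\zeta)$ for any two of them. By (4.3), the corresponding sets $L_\zeta\cap I_G$ have pairwise $R_1$-null intersections. Choose unit vectors $z_\zeta$ supported in $(L_\zeta\cap I_G)\times\kappa$ with $\|T'R_1z_\zeta\|>\varepsilon$. Lemma 4.1(1) gives $\sum|R_1z_\zeta|\le\|R_1\|$. So $s_\lambda(T')\|R_1\|\ge\varepsilon$, a contradiction.

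For $\zeta$ as in the claim, apply (∗) to $T'R_1P_{L_\zeta}$ and the sets $I_G$. We obtain $R$ with $\delta(R)\ge1/3$ such that every $\Lambda\setminus C_\eta$ is $R$-null. Take $L=\Lambda$.

*Proof in Case II.* Let
$$\Theta=\{(\beta,n,\xi):\beta<\rho^+,\ n<\rho,\ \xi<\lambda_n^+\},$$
a set of size $\kappa$. For distinct $t=(\beta,n,\xi)$ and $t'=(\beta',n',\xi')$ put
$$d(t,t')=\begin{cases}c_\rho(\beta,\beta')&\text{if }\beta\ne\beta',\\ c_{\lambda_n}(\xi,\xi')\cap\rho&\text{if }(\beta,n)=(\beta',n'),\\ \varnothing&\text{otherwise.}\end{cases}$$
Let $\Lambda$ be the set of finite subsets of $\Theta$, and put
$$L_t=\{p\in\Lambda:t\in p\},\qquad C_\eta=\{p\in\Lambda:\eta\in d(t,t')\text{ for some distinct }t,t'\in p\}.$$
The family $(C_\eta)$ is point-finite, and $L_t\cap L_{t'}\subseteq C_\eta$ when $\eta\in d(t,t')$. Let $\mathcal V$ contain every $L_t$. It then contains every $C_\eta$, since each $\eta<\rho$ belongs to some value of $c_\rho$. Put $R=T_0R_0$, so that $\delta(R)=1$ and $s_\kappa(R)=0$.

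If $\theta$ is finite, take $L=\bigcap_{\eta<\theta}C_\eta$. Suppose that $\theta<\rho$ is infinite and that no $L_t$ works. Label each $t$ by a pair $(\eta,k)\in\theta\times\mathbb N$ with $\|RP_{L_t\setminus C_\eta}\|>1/k$. There are fewer than $\rho$ labels.

For each $(\beta,n)$, Lemma 4.2 gives a set $\Theta_{\beta,n}$ of $\lambda_n^+$ triples $(\beta,n,\xi)$ that share a label $(\eta,k)$ and satisfy $\eta\in d(t,t')$ pairwise. For each $\beta$, some label is the label of $\Theta_{\beta,n}$ for cofinally many $n$. A single label $(\eta,k)$ has this property for $\rho^+$ many $\beta$. By Lemma 4.2 again, we may assume that $\eta\in c_\rho(\beta,\beta')$ for any two of them.

Choose distinct $\beta_\nu$, $\nu<\rho$, among these, and $n_\nu\ge\nu$ such that $\Theta_{\beta_\nu,n_\nu}$ has label $(\eta,k)$. The union of these sets has size $\kappa$. As $t$ runs over it, the sets $L_t\setminus C_\eta$ are pairwise disjoint. Hence $s_\kappa(R)\ge1/k$, a contradiction. ∎

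### 4.5. Proof of Theorem A(c)

Fix the objects given by Proposition 4.3. Put $\delta=\delta(R)$, and let $L^\beta$ be the set provided for $\theta=\beta$. In Case I put $\tau=\lambda$ and $\mu_\beta=1$. In Case II put $\tau=\kappa$ and $\mu_\beta=\lambda_\beta$. In both cases $\sum_{\beta<\rho}\mu_\beta=\tau$.

**Claim.** *There is $\varepsilon>0$ with the following property. If $|\Phi(A)|\ge\delta$ and $\beta<\rho$, then there are a set $Z\notin\mathcal U$ and $\mu_\beta$ vectors $z_j$, supported in $Z$, with $\sum|z_j|\le1$ and $\|Az_j\|\ge\varepsilon$.*

In Case I take $\varepsilon=\delta/(3\|\Phi\|)$. The operator $A'z=A(z-(\lim_{\mathcal U}z)1)$ differs from $A$ by an operator of rank at most one. So $\Phi(A')=\Phi(A)$; this is where we use that $\psi$ is not injective. Thus $\|A'\|\ge3\varepsilon$, and there is $z$ with $\|z\|\le1$, $\lim_{\mathcal U}z=0$ and $\|Az\|>\varepsilon$. Restrict $z$ to $Z=\{|z|>t\}$ for a small $t>0$.

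In Case II take $\varepsilon=\delta/(3\|T_0\|^2)$. By (4.1), there are $\mu_\beta$ vectors with $\sum|z_j|\le1$ and $\|Az_j\|>2\varepsilon$. Split them into $k$ groups of size $\mu_\beta$, where $2\|A\|/k\le\varepsilon$. For some group, the function $f=\sum|z_j|$ satisfies $\lim_{\mathcal U}f\le1/k$. Restrict the vectors of that group to $Z=\{f>2/k\}$. This changes each of them by at most $2/k$ in norm, and proves the claim.

Choose a neutral $T$ with $s_\tau(T)\|R\|<\varepsilon$. We choose sets $Z_\beta\notin\mathcal U$ by recursion on $\beta<\rho$. At stage $\beta$, the set
$$N_\beta=\{(i,\gamma):i\in L^\beta,\text{ and }\gamma\notin Z_\eta\text{ for all }\eta<\beta\text{ with }i\in C_\eta\}$$
is large, because $(C_\eta)$ is point-finite. Apply the claim to $A=TRP_{N_\beta}D$ to obtain $Z_\beta$ and vectors $z_{\beta,j}$, $j<\mu_\beta$.

Put $u_{\beta,j}=P_{N_\beta}Dz_{\beta,j}$. For each $\beta$ we have $\sum_j|u_{\beta,j}|\le1$. For $\eta<\beta$, the supports of $u_{\eta,j'}$ and $u_{\beta,j}$ meet inside
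$$N_\beta\cap(\Lambda\times Z_\eta)\subseteq(L^\beta\setminus C_\eta)\times\kappa,$$
and $L^\beta\setminus C_\eta$ is $R$-null. Lemma 4.1(1) therefore gives $\sum_{\beta,j}|Ru_{\beta,j}|\le\|R\|$. There are $\tau$ of these vectors, and $\|TRu_{\beta,j}\|\ge\varepsilon$ for all of them. So $s_\tau(T)\|R\|\ge\varepsilon$, a contradiction. ∎

## 5. The space $\ell_\infty/c_0$ under CH

Let $X=\ell_\infty/c_0=C(\mathbb N^*)$, where $\mathbb N^*=\beta\mathbb N\setminus\mathbb N$. Let $\mathbb B=\mathcal P(\mathbb N)/\mathrm{fin}$ be the algebra of clopen subsets of $\mathbb N^*$.

By [HK, §3.2], if a non-zero complemented subspace of $X$ has SHAI, then $\psi$ annihilates every operator that factors through it. So $\psi$ annihilates every operator that factors through $\ell_\infty$.

The next two lemmas use standard techniques; the second is a Parovičenko-type recursion.

**Lemma 5.1.** *For each separable $X_0\subseteq X$ there is a contraction on $X$ that factors through $\ell_\infty$ and is the identity on $X_0$.*

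*Proof.* Choose successively finer finite partitions $\mathcal P_n$ of $\mathbb N$ into infinite sets, so that $X_0$ lies in the closed span of the classes of their indicators. For each member $D$ of these partitions, choose $u_D\in\mathbb N^*$ containing $D$. Define $L:X\to\ell_\infty$ by $(Lf)(n)=f(u_D)$, where $n\in D\in\mathcal P_n$. If $f$ is the class of $1_D$ with $D\in\mathcal P_k$, then $(Lf)(n)=1_D(n)$ for $n\ge k$. Compose $L$ with the quotient map. ∎

Let $\ell_\infty^c(\omega_1,X)$ be the space of bounded, countably supported families in $X$ indexed by $\omega_1$.

**Lemma 5.2 (CH).** *There are an operator $J:\ell_\infty^c(\omega_1,X)\to X$ and contractions $Q_\alpha\in\mathcal B(X)$ such that $Q_\alpha J$ is the $\alpha$-th coordinate map.*

*Proof.* Recall that two mutually disjoint countable families in $\mathbb B$ can be *separated*: some element lies above each member of the first and is disjoint from each member of the second.

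Take a strictly increasing sequence $(b_\alpha)_{\alpha<\omega_1}$ in $\mathbb B$, and put $a_\alpha=b_{\alpha+1}\setminus b_\alpha$. Let $\mathbb A$ consist of the elements lying below some $b_\alpha$, together with their complements. Let $\mathbb D$ consist of the families $(d_\alpha)$ with $d_\alpha\le a_\alpha$ that are eventually $0$ or eventually $a_\alpha$. Define a Boolean homomorphism $q:\mathbb A\to\mathbb D$ by $q(b)=(b\wedge a_\alpha)_\alpha$. Separation below a suitable $b_\beta$ shows that $q$ is onto, and that every countable subset of $\ker q$ has an upper bound in $\ker q$.

We construct a homomorphic right inverse $\sigma$ of $q$. Since $|\mathbb D|=\aleph_1$, it suffices to extend $\sigma$ from a countable subalgebra $\mathbb D_0$ to one more element $c$. Choose $b$ with $q(b)=c$, and put
$$\mathcal F=\{\sigma(d):d\in\mathbb D_0,\ d\le c\},\qquad\mathcal G=\{\sigma(d):d\in\mathbb D_0,\ d\wedge c=0\}.$$
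Choose $k\in\ker q$ above all $f\setminus b$ for $f\in\mathcal F$ and all $g\wedge b$ for $g\in\mathcal G$. Let $b'$ separate $\mathcal F$ from $\mathcal G$. The element $(b\setminus k)\vee(b'\wedge k)$ belongs to $\mathbb A$, is mapped to $c$, and separates $\mathcal F$ from $\mathcal G$. By Sikorski's extension criterion, it can be taken as $\sigma(c)$.

Identify each $C(a_\alpha)$ isometrically with $X$, and let $Q_\alpha$ be restriction to $a_\alpha$. The map $1_d\mapsto1_{\sigma(d)}$ extends to a linear isometry from the closed span of $\{1_d:d\in\mathbb D\}$ in $(\bigoplus_\alpha C(a_\alpha))_{\ell_\infty}$ into $X$. This span contains $\ell_\infty^c(\omega_1,X)$: approximate all coordinates by locally constant functions with values in one finite set. Let $J$ be the restriction of this isometry. ∎

*Proof of Theorem A(d).* By CH, $X$ is an increasing union of separable subspaces $X_\alpha$, $\alpha<\omega_1$. Let $E_\alpha$ be the contraction given by Lemma 5.1 for $X_\alpha$. For $t\in\ell_\infty(\omega_1)$ put
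$$S_tf=J\big((t_\alpha(f-E_\alpha f))_{\alpha<\omega_1}\big).$$
Then $\psi(Q_\alpha S_t)=t_\alpha I_Y$, so $|\mathcal B(X)|\ge2^{2^{\aleph_1}}$ by Lemma 2.1. But $|X|=\aleph_1$, so $|\mathcal B(X)|\le2^{\aleph_1}$. ∎

## 6. A universal separable space

### 6.1. Algebras defined by seminorms

Let $E$ be a separable reflexive space. Let $\mathcal P$ be a countable family of continuous seminorms on $E$ that includes the norm. Let $\mathfrak A(\mathcal P)$ be the algebra of those $a\in\mathcal B(E)$ for which there is $C$ with
$$p(ae)\le Cp(e)\qquad(p\in\mathcal P,\ e\in E).$$
The least such $C$ is the norm $\|a\|_{\mathcal P}$.

**Theorem 6.1.** *There are a Banach space $X$ with separable bidual and contractive unital homomorphisms $\iota:\mathfrak A(\mathcal P)\to\mathcal B(X)$ and $\theta:\mathcal B(X)\to\mathfrak A(\mathcal P)$ with $\theta\iota=\mathrm{id}$.*

The space is a James-type sum (compare [Be]), and $\theta$ is the action on $X^{**}/X$ studied in [GST]. Each seminorm is placed at its own infinite set of scales, which forces every operator to respect it.

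*Proof.* Rescaling a seminorm does not change $\mathfrak A(\mathcal P)$, so assume $p\le\|\cdot\|$ for all $p\in\mathcal P$. List $\mathcal P$ as $(p_j)_{j\ge1}$, with $p_1=\|\cdot\|$ and with each member repeated infinitely often. Put $N_j=(j!)^4$.

For a sequence $x=(x_n)$ in $E$ and a finite interval $I$, let $x(I)=\sum_{n\in I}x_n$. Define
$$v_j(x)^2=\sup\sum_{r=1}^{N_j}p_j(x(I_r))^2,\qquad\|x\|^2=\sum_j\frac{v_j(x)^2}{(j!)^2}.$$
The supremum is over pairwise disjoint, possibly empty, finite intervals. Let $X$ be the Banach space of sequences with $\|x\|<\infty$.

Write $\pi_n:X\to E$ for the coordinate maps and $\delta_ne$ for the sequence with the single entry $e$ in place $n$. Let $\Pi_m$ be the restriction to $\{n\ge m\}$. The $\delta_n$ are uniformly bounded, and both $\Pi_m$ and $I-\Pi_m$ are contractions.

*Tails.* For $x\in X$ the series $\sum x_n$ converges. Otherwise infinitely many disjoint intervals satisfy $\|x(I)\|\ge\varepsilon$, and then $\|x\|\ge j!\,\varepsilon$ whenever $p_j$ is the norm. Denote the sum by $Sx$, so that $\|S\|\le1$.

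We have $v_j(\Pi_mx)\le\sqrt{N_j}\,v_1(\Pi_mx)\to0$ and $v_j(\Pi_mx)\le v_j(x)$. By dominated convergence, $\Pi_mx\to0$. In particular $X$ is separable.

*The dual.* Let $u_1,\dots,u_n$ be finitely supported, with successive supports and $Su_k=0$. For any interval $I$, at most two of the vectors $u_k(I)$ are non-zero. Hence $v_j(\sum u_k)^2\le2\sum v_j(u_k)^2$ for each $j$, and
$$\Big\|\sum u_k\Big\|^2\le2\sum\|u_k\|^2.\tag{6.1}$$
Let $Z_m=\{x:x=\Pi_mx,\ Sx=0\}$. The finitely supported vectors of $Z_m$ are dense in it, so (6.1) implies that $\|x^*|_{Z_m}\|\to0$ for every $x^*\in X^*$. Also
$$x-\sum_{n<m}\delta_nx_n-\delta_mS\Pi_mx\in Z_m\qquad(x\in X).$$
So a functional vanishing on $Z_m$ has the form $\sum_{n<m}f_n\pi_n+fS$ with $f_n,f\in E^*$. By the Hahn–Banach theorem, functionals of this form are dense in $X^*$.

*The bidual.* It follows that $\delta_ne$ converges weak\* to some $\hat e\in X^{**}$, with $\pi_n^{**}\hat e=0$ and $S^{**}\hat e=e$. In particular, $\hat e\in X$ only if $e=0$.

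Given $\xi\in X^{**}$, put $x_n=\pi_n^{**}\xi\in E$. The initial segments $(I-\Pi_m)^{**}\xi$ of $x=(x_n)$ have norm at most $\|\xi\|$, so $x\in X$. By the description of $X^*$, we have $\xi=x+\hat e$ with $e=S^{**}\xi-Sx$. Thus $e\mapsto\hat e+X$ is an isomorphism of $E$ onto $X^{**}/X$, and $X^{**}$ is separable.

The condition
$$T^{**}\hat e-\widehat{\theta(T)e}\in X$$
now defines a unital homomorphism $\theta:\mathcal B(X)\to\mathcal B(E)$. For $a\in\mathfrak A(\mathcal P)$ put $\iota(a)x=(ax_n)$. Then $\|\iota(a)\|\le\|a\|_{\mathcal P}$ and $\theta\iota(a)=a$. It remains to prove that $\|\theta(T)\|_{\mathcal P}\le\|T\|$.

*The main estimate.* Fix $T$, $e$ and $j$. Write $N=N_j$, $e'=\theta(T)e$ and $T^{**}\hat e=z+\widehat{e'}$ with $z\in X$. Choose $f\in E^*$ with $|f|\le p_j$ and $f(e')=t:=p_j(e')$. The numbers $h(m,n)=f(S\Pi_mT\delta_ne)$ satisfy
$$\lim_mh(m,n)=0,\qquad\lim_nh(m,n)=f(S\Pi_mz)+t,$$
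and $f(S\Pi_mz)\to0$. Given $\varepsilon>0$, we can therefore choose successively $m_1<n_1<m_2<\dots<n_N<m_{N+1}$ with
$$|h(m_r,n_s)-t|<\varepsilon\quad(r\le s),\qquad|h(m_r,n_s)|<\varepsilon\quad(r>s).$$
Put $u=\sum_{s=1}^N(-1)^s\delta_{n_s}e$ and $I_r=[m_r,m_{r+1})$. Then
$$f((Tu)(I_r))=\sum_s(-1)^s\big(h(m_r,n_s)-h(m_{r+1},n_s)\big)$$
is within $2N\varepsilon$ of $(-1)^rt$. Hence
$$\|Tu\|\ge v_j(Tu)/j!\ge j!\,(t-2N\varepsilon).$$

On the other hand, $u(I)\in\{0,e,-e\}$ for every interval $I$. So $v_l(u)^2\le\min(N_l,N_j)\,p_l(e)^2$ for all $l$, and
$$\|u\|^2\le(j!)^2\big(p_j(e)^2+\eta_j\|e\|^2\big),\qquad\eta_j=\sum_{l<j}\Big(\frac{l!}{j!}\Big)^2+\sum_{l>j}\Big(\frac{j!}{l!}\Big)^2.$$
Letting $\varepsilon\to0$ gives
$$p_j(\theta(T)e)\le\|T\|\big(p_j(e)^2+\eta_j\|e\|^2\big)^{1/2}.$$
Finally, fix $p\in\mathcal P$ and let $j\to\infty$ through the indices with $p_j=p$. Since $\eta_j\to0$, we get $p(\theta(T)e)\le\|T\|p(e)$. ∎

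**Lemma 6.2.** *Let $A_k$, $k\in\mathbb N$, be finite-dimensional unital Banach algebras with $\|1\|=1$. Their $\ell_\infty$-product $\prod A_k$ is isometrically isomorphic to an algebra $\mathfrak A(\mathcal P)$.*

*Proof.* We encode the algebra by a system of subspaces, a classical device [Br]. Let $E$ be the $\ell_2$-sum of two copies of each $A_k$, with elements $e=(e_k,e_k')_k$. Let $\mathcal P$ consist of the norm and the seminorms
$$\|e_k\|,\qquad\|e_k'\|,\qquad\|e_k'-e_kb\|,$$
where $b$ runs through a basis of $A_k$. Left multiplication by $(a_k)\in\prod A_k$ has $\mathcal P$-norm at most $\sup\|a_k\|$.

Conversely, each $a\in\mathfrak A(\mathcal P)$ preserves the kernels of these seminorms. So $ae=(\alpha_ke_k,\alpha_k'e_k')_k$ for linear maps satisfying $\alpha_k'(ub)=\alpha_k(u)b$ for all $u,b\in A_k$. Taking $b=1$ and then $u=1$ shows that both maps are left multiplication by $a_k=\alpha_k(1)$. Moreover $\|a_k\|\le\|a\|_{\mathcal P}$. ∎

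Liu and Shen [LS] realise $\prod A_k$ even as a Calkin algebra, by a Bourgain–Delbaen and Argyros–Haydon construction. The short argument above is independent of theirs.

### 6.2. The free algebra on $\mathfrak c$ generators

Let $\mathbb F$ be the monoid of all finite words in the alphabet $\Delta=\{0,1\}^{\mathbb N}$, and let $\ell_1(\mathbb F)$ be its convolution algebra.

**Lemma 6.3.** *There are finite-dimensional unital Banach algebras $A_k$ with $\|1\|=1$, and contractive unital homomorphisms $i:\ell_1(\mathbb F)\to\prod A_k$ and $r:\prod A_k\to\ell_1(\mathbb F)$ with $ri=\mathrm{id}$.*

*Proof.* Let $A_k$ be the $\ell_1$-space on the words of length at most $k$ in the alphabet $\{0,1\}^k$. Multiply words by concatenation, and set words longer than $k$ equal to zero.

For $w\in\mathbb F$, let $w|k$ be obtained by cutting each letter to its first $k$ digits. The map $w\mapsto(w|k)_k$ extends to a contractive unital homomorphism $i$.

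Fix a free ultrafilter $\mathcal W$ on $\mathbb N$. For $a=(a_k)\in\prod A_k$ and $w\in\mathbb F$ put
$$r(a)(w)=\lim_{k\to\mathcal W}a_k(w|k).$$
Finitely many distinct words have distinct truncations for all large $k$. Hence $\sum_w|r(a)(w)|\le\|a\|$, and $ri(w)=w$ for each word $w$. For $k$ at least the length of $w$,
$$(a_kb_k)(w|k)=\sum_{uv=w}a_k(u|k)\,b_k(v|k).$$
This sum is over a finite set that does not depend on $k$. Passing to the limit shows that $r$ is multiplicative. ∎

*Proof of Theorem B.* By Theorem 6.1 and Lemmas 6.2 and 6.3, there is $X$ with separable bidual and a contractive unital homomorphism $\mathcal B(X)\to\ell_1(\mathbb F)$ that has a contractive right inverse.

Let $A$ be a unital Banach algebra of density at most $\mathfrak c$. Then $|A|\le\mathfrak c^{\aleph_0}=\mathfrak c$, so there is a map from $\Delta$ onto the closed unit ball of $A$. It extends to a continuous surjective unital homomorphism $\ell_1(\mathbb F)\to A$. If $\|1_A\|=1$, the composite $\mathcal B(X)\to A$ maps the unit ball onto the unit ball, so it induces an isometric isomorphism on the quotient. ∎

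*Proof of Corollary C.* The equivalence, and the statement about separable $Y$, follow from Theorem B and the bound $|\mathcal B(Z)|\le\mathfrak c$ for separable $Z$.

For a non-separable example, let $Y\subseteq\ell_\infty$ be the closed span of $c_0$ and the indicators of an almost disjoint family of $\mathfrak c$ infinite sets. Then $Y/c_0\cong c_0(\mathfrak c)$. So $Y$ has density $\mathfrak c$, and $|Y^*|=|\ell_1|\cdot|\ell_1(\mathfrak c)|=\mathfrak c$. An operator from $Y$ into $\ell_\infty$ is determined by a sequence of functionals. Hence $|\mathcal B(Y)|\le\mathfrak c^{\aleph_0}=\mathfrak c$. ∎

## References

[BK] J. Baker and K. Kunen, *Limits in the uniform ultrafilters*, Trans. Amer. Math. Soc. 353 (2001), 4083–4093.

[Be] S. F. Bellenot, *The J-sum of Banach spaces*, J. Funct. Anal. 48 (1982), 95–106.

[Br] S. Brenner, *Endomorphism algebras of vector spaces with distinguished sets of subspaces*, J. Algebra 6 (1967), 100–114.

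[D] H. G. Dales, *Banach Algebras and Automatic Continuity*, Oxford University Press, 2000.

[GST] M. González, E. Saksman and H.-O. Tylli, *Representing non-weakly compact operators*, Studia Math. 113 (1995), 265–282.

[H] B. Horváth, *When are full representations of algebras of operators on Banach spaces automatically faithful?*, Studia Math. 253 (2020), 259–282.

[HK] B. Horváth and T. Kania, *Surjective homomorphisms from algebras of operators on long sequence spaces are automatically injective*, arXiv:2007.14112.

[HK2] B. Horváth and T. Kania, *Unital Banach algebras not isomorphic to Calkin algebras of separable Banach spaces*, arXiv:2101.09950.

[HT] B. Horváth and Zs. Tarcsay, *Perturbations of surjective homomorphisms between algebras of operators on Banach spaces*, arXiv:2003.04572.

[JP] B. E. Johnson and S. K. Parrott, *Operators commuting with a von Neumann algebra modulo the set of compact operators*, J. Funct. Anal. 11 (1972), 39–61.

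[JPS] W. B. Johnson, N. C. Phillips and G. Schechtman, *The SHAI property for the operators on $L^p$*, J. Funct. Anal. 282 (2022), 109333.

[Ka] N. J. Kalton, *The endomorphisms of $L_p$ $(0\le p\le1)$*, Indiana Univ. Math. J. 27 (1978), 353–381.

[Ko] K. Konstantos, *On the SHAI property of the Bourgain–Rosenthal–Schechtman spaces*, arXiv:2608.21297.

[LR] C. Lambie-Hanson and A. Rinot, *Knaster and friends I: closed colorings and precalibers*, Algebra Universalis 79 (2018).

[LS] R. Liu and J. Shen, *Inverse-limit detection envelopes as Calkin algebras*, arXiv:2609.32330.

[R1] H. P. Rosenthal, *On relatively disjoint families of measures, with some applications to Banach space theory*, Studia Math. 37 (1970), 13–36.

[R2] H. P. Rosenthal, *The Banach spaces $C(K)$*, in Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003.

[T] S. Todorčević, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987), 261–294.
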